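\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\tW}{\widetilde W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Inv}{Inv}

\title{Factorization of Combinatorial $R$ Matrices for General\\
Kirillov--Reshetikhin Crystals, with a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

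\begin{abstract}
Hatayama, Kuniba and Takagi factorized the combinatorial $R$ matrix of one-row
crystals into Weyl group operators, in an asymptotic region where one factor is
very large. We prove the factorization of $B^{r,s}\ot B\to B\ot B^{r,s}$ for
every Kirillov--Reshetikhin crystal $B^{r,s}$ of non-exceptional type and every
tensor product $B$ of such crystals. The asymptotic region is replaced by one
linear inequality on the weight: the number of balls is at most $s$. This
inequality is optimal for all $r$ and $s$. The proof also covers the exceptional
types, provided the crystals exist and have the expected basic properties.
We apply the result to cellular automata on the infinite and the periodic lattice.
\end{abstract}

\section{Introduction}

A time step of the box-ball system \cite{TS} can be performed by a carrier
\cite{TM}. It sweeps the boxes from left to right, loads a ball whenever it has
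room, and unloads one into each empty box. With $2$ for a ball and $1$ for an
empty box, we have for instance
\begin{align*}
\cdots2221111\cdots&\longmapsto\cdots1122211\cdots&&\text{(capacity $2$)},\\
\cdots2221111\cdots&\longmapsto\cdots1112221\cdots&&\text{(capacity $\ge3$)}.
\end{align*}
The second line has another description. Bracket each $2$ with a later $1$, turn
the unbracketed $1$'s into $2$'s, and then exchange the two letters. These
operations are a simple reflection and the diagram automorphism of $A^{(1)}_1$,
and their product is a translation in the extended affine Weyl group $\tW$.
The two descriptions agree as soon as the carrier has room for all the balls.
We show that this remains true for general Kirillov--Reshetikhin (KR) crystals.

In general the carrier is an element of a KR crystal $B^{r,s}$, and the boxes
form a tensor product $B=B^{r_1,l_1}\ot\cdots\ot B^{r_N,l_N}$. The sweep is the
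crystal isomorphism $R:B^{r,s}\ot B\to B\ot B^{r,s}$, the combinatorial $R$ matrix.
Hatayama, Kuniba and Takagi \cite{HKT} treated the non-exceptional types with
$r=r_1=\cdots=r_N=1$. They proved that $R$ is a translation followed by the flip
$P(v\ot y)=y\ot v$, provided that $s$ is large and one letter predominates in the
carrier. Neither condition is quantified there. The factorization was later turned
into a particle algorithm \cite{HKT2,KTT} and quantized \cite{IKO}, again for
$r=1$. Automata with general $r$ have been studied through rigged configurations
\cite{LS}. For the periodic systems of type $A^{(1)}_n$, Kuniba and Takenouchi
\cite{KT} expected a translation in the limit $s\to\infty$ for every $r$. We know
of no earlier factorization of $R$ for general $r$.

Let $\xi$ be a Weyl conjugate of the primitive translation vector in the direction
of the fundamental weight $\varpi_r$, and let $\tau_\xi\in\tW$ be the translation
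by $-\xi$. The role of the number of balls is played by the \emph{depth}
$\dep_\xi b$. It is the suitably normalized amount by which $(\xi,\wt b)$ falls
short of its maximum. Our main result, Theorem~\ref{th:main}, is that for every
$s\ge1$
\[
R(b)=P\tau_\xi(b)=P\,\sigma S_{i_d}\cdots S_{i_1}(b)
\qquad\text{whenever }\dep_\xi b\le s .
\]
Here $\sigma s_{i_d}\cdots s_{i_1}$ is any reduced expression of $\tau_\xi$.
No further weights can be admitted. For each $m>s$ and $B=(B^{r,s})^{\ot N}$ with
$N$ large, the formula fails in \emph{every} weight space of depth $m$.
Individual deeper elements, such as the extremal ones, may still satisfy it, and
we do not classify them. The result is stronger than \cite{HKT} already for
$r=1$, as Example~\ref{ex:row} shows. It is unconditional in the non-exceptional
types. In the exceptional types we do not construct the crystals, and the
properties listed in Section~\ref{sec:cr} are hypotheses.

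From \cite{HKT} we take a vertex diagram and a system of coordinates $t$ on the
carrier. The key property of these coordinates is checked there type by type,
from explicit formulas for $B^{1,s}$. We obtain it instead from a reduction to
the ordinary box-ball system, Lemma~\ref{lem:red}, which is the main new step.
For special nodes $r$, related coordinates occur in the Lusztig data models of
$B^{r,s}$ \cite{Kw,JS}; we do not use those models.

\section{Crystals}\label{sec:cr}

Fix an affine Lie algebra with nodes $I=\{0,\dots,n\}$, labels $a_i,a_i^\vee$,
null root $\delta$ and invariant form as in \cite{Kac}. Put
$I_0=I\setminus\{0\}$. The level zero fundamental weights $\varpi_i$ $(i\in I_0)$
span a Euclidean space $V$. In pairings and in weights, roots are taken modulo
$\delta$. Let $W=\langle s_i\mid i\in I\rangle$ and
$W_0=\langle s_i\mid i\in I_0\rangle$, and set
\[
\omega_i=\max(1,a_i/a_i^\vee)\,\varpi_i,\qquad
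X=\bigoplus_{i\in I_0}\Z\omega_i,\qquad
\tW=W_0\ltimes X=\Sigma\ltimes W .
\]
The group $\Sigma$ of elements of length zero consists of diagram automorphisms.
For $\xi\in X$, the element $\tau_\xi\in\tW$ acts trivially on $V$, and acts on
roots by
\[
\tau_\xi\beta=\beta+(\xi,\beta)\delta .
\]
We have $w\tau_\xi w^{-1}=\tau_{w\xi}$ and $\ell(\tau_{w\xi})=\ell(\tau_\xi)$, and
$\ell(\tau_\xi)$ is additive in $\xi$ on each closed chamber of $V$.
Let $\Inv(w)$ be the set of positive roots made negative by $w$. We write
$w\le z$ if $\Inv(w)\subset\Inv(z)$, or equivalently if
$\ell(z)=\ell(zw^{-1})+\ell(w)$.

Given $0\ne\xi\in X$, let $\kappa>0$ generate the group
$\sum_{i\in I}\Z(\xi,\alpha_i)$. Choose a reduced expression
$\tau_\xi=\sigma s_{i_d}\cdots s_{i_1}$ with $\sigma\in\Sigma$. Any $i$ with
$(\xi,\alpha_i)<0$ can serve as $i_1$. For $k\in\Z$ define
\begin{equation}\label{eq:word}
i_{k+d}=\sigma^{-1}(i_k),\quad \xi_0=\xi,\quad \xi_k=s_{i_k}\xi_{k-1},\quad
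m_k=-(\xi_{k-1},\alpha_{i_k})/\kappa .
\end{equation}
Every $\beta\in\Inv(\tau_\xi)$ has $(\xi,\beta)<0$, so the $m_k=m_{k+d}$ are
positive integers. The expressions
$\tau_{\xi_k}=\sigma s_{i_{k+d}}\cdots s_{i_{k+1}}$ and
$\tau_\xi^N=\sigma^Ns_{i_{Nd}}\cdots s_{i_1}$ are reduced.

Our crystals are finite and regular, that is, their restrictions to proper subsets
of $I$ are crystals of integrable modules. In $b_1\ot b_2$, the operator $\et_i$
acts on $b_1$ if $\vp_i(b_1)\ge\ve_i(b_2)$ and on $b_2$ otherwise. We write
$E_ib=\et_i^{\ve_i(b)}b$, $F_ib=\ft_i^{\vp_i(b)}b$ and $(x)_+=\max(x,0)$.
The operators $S_i$ that reverse the $i$-strings define an action of $W$
\cite{K94}. An element $b$ is \emph{extremal} if $wb$ is at an end of its
$i$-string for all $w\in W$ and $i\in I$.

\begin{definition}
A crystal is \emph{simple} \cite{AK} with extremal weight $\lambda$ if it has
exactly one element of weight $\lambda$, its weights lie in the convex hull of
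$W\lambda$, and its extremal elements have weights in $W\lambda$. We call it
\emph{admissible} if moreover each $\sigma\in\Sigma$ is realized by a bijection
with $\sigma\et_i=\et_{\sigma(i)}\sigma$ for all $i$.
\end{definition}

Simple crystals are connected and closed under tensor products \cite{AK}. Hence
an isomorphism between two of them is unique, and so are the maps $\sigma$. It
follows that $\tW$ acts on an admissible crystal and commutes with isomorphisms,
and that $\Sigma$ acts factorwise on tensor products.

\begin{definition}
For an admissible crystal $B$ and $0\ne\xi\in X$, the \emph{depth} of $b\in B$ is
\[
\dep_\xi b=\kappa^{-1}\Bigl(\max_{b'\in B}(\xi,\wt b')-(\xi,\wt b)\Bigr)\in\Z_{\ge0}.
\]
\end{definition}

The depth is additive on tensor products. It is preserved by the following
\emph{moves} on pairs $(\xi,b)$:
\begin{itemize}
\item[(M1)] $(\xi,b)\mapsto(w\xi,wb)$ for $w\in\tW$;
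\item[(M2)] $(\xi,b)\mapsto(\xi,\et_jb)$ or $(\xi,\ft_jb)$, when
$(\xi,\alpha_j)=0$ and the result is nonzero.
\end{itemize}
Since $F_ib$ has nonnegative depth,
\begin{equation}\label{eq:phidep}
m\,\vp_i(b)\le\dep_\xi b\qquad\text{if }(\xi,\alpha_i)=-m\kappa<0 .
\end{equation}

We call $r\in I_0$ \emph{ordinary} unless the type is $A^{(2)}_{2n}$ and $r=n$.
For ordinary $r$ and $\xi=\omega_r$ we have $\kappa=(\omega_r,\alpha_r)$. The depth
is then the coefficient of $\alpha_r$ in $\lambda-\wt b$, where $\lambda$ is the
dominant extremal weight.

\begin{definition}\label{def:carrier}
For ordinary $r$, a \emph{carrier crystal of type $(r,s)$} is an admissible crystal
$K$ with extremal weight $s\varpi_r$, $s\ge1$, whose elements with weight in
$s\varpi_r+\RR\alpha_r$ form a single $r$-string. For $A^{(2)}_{2n}$ and $r=n$ the
term means $K=B^{n,s}$.
\end{definition}

For $\xi\in W\omega_r$, such a $K$ has a unique element $u_\xi$ of depth zero. It
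is extremal, and its weight is a positive multiple of $\xi$.

In the non-exceptional types all KR crystals exist \cite{OS}. They are simple
\cite{LOS,O}, they carry the maps $\sigma$ \cite[Lemma 6.5]{ST}, and any two tensor
products of them have a combinatorial $R$ matrix \cite[Section 3]{LOS}. The
classical decomposition of $B^{r,s}$, recalled in \cite[Section 1]{FOS}, shows that
it is a carrier crystal of type $(r,s)$. In the exceptional types we assume
existence, admissibility and the existence of $R$. The string condition of
Definition~\ref{def:carrier} is then automatic. Indeed, the weight spaces in
question form the $(s+1)$-dimensional evaluation module of the quantum affine
$\mathfrak{sl}_2$ attached to the node $r$.

We need some general facts about Weyl group operators. Let
$w=\sigma s_{j_l}\cdots s_{j_1}$ be reduced. We say that $b$ is \emph{$w$-lowest} if
\[
\vp_{j_k}(S_{j_{k-1}}\cdots S_{j_1}b)=0\qquad(1\le k\le l).
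\]

\begin{lemma}\label{lem:low}
{\rm(i)} This notion does not depend on the reduced expression.

{\rm(ii)} Let $w\alpha_j=\alpha_{j'}$ and let $b$ be $w$-lowest. Then the whole
$j$-string of $b$ is $w$-lowest, and $w$ maps it onto a $j'$-string preserving the
order.

{\rm(iii)} Let $w_1,w_2\le z$, and let $b$ be $w_1$-lowest and $w_2$-lowest. Then
$b$ is $w$-lowest for some $w$ with $w_1,w_2\le w\le z$.
\end{lemma}

The inductions below are familiar from the theory of braid group actions
\cite{Lu} and of the weak order \cite{BEZ}.

\begin{proof}
We may work in $W$. Suppose that $W_{ij}=\langle s_i,s_j\rangle$ is finite, with
longest element $w_{ij}$, and let $C$ be an $\{i,j\}$-component. The operators $E$,
applied along a reduced word of $w_{ij}$, send all of $C$ to its highest element
\cite{K93}. So for either word, the only $w_{ij}$-lowest element of $C$ is its
lowest element. As reduced words are connected by braid moves, (i) follows.

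For (ii), first let $w=w_{ij}s_j=s_{j'}w_{ij}$ and $b\in C$. Then $E_{j'}wb$ is the
highest element. Hence $\wt b$ differs from the lowest weight by a multiple of
$\alpha_j$, and $b$ lies in the $j$-string $C_0$ of the lowest element. Every
$\beta\in\Inv(w)$ involves $\alpha_i$, so $\wt b'-\beta$ is not a weight of $C$ for
$b'\in C_0$. Thus all of $C_0$ is $w$-lowest. By weights, $w$ maps $C_0$ in order
onto the $j'$-string of the highest element.

For general $w\ne1$, take $i$ with $w\alpha_i<0$. Write $w=w'w''$, with
$w''\in W_{ij}$ and $w'$ minimal in $wW_{ij}$. The roots $w'\alpha_i$ and
$w'\alpha_j$ are positive and $w\alpha_j$ is simple. So $w''\alpha_j$ is simple,
while $w''\alpha_i<0$. Then $w''s_j$ makes both $\alpha_i$ and $\alpha_j$ negative,
that is, $w''=w_{ij}s_j$. Apply the first case to $w''$ and induction on the length
to $w'$.

We prove (iii) by induction on $\ell(z)$, and may assume $w_1,w_2\ne1$. If
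$w_1,w_2\ge s_i$ for the same $i$, apply the induction hypothesis to $S_ib$ and
$w_1s_i,w_2s_i\le zs_i$. Otherwise take $s_i\le w_1$ and $s_j\le w_2$. Then
$w_{ij}\le z$, and $b$ is $w_{ij}$-lowest because $\vp_i(b)=\vp_j(b)=0$. The case
already treated, applied to $w_1$ and $w_{ij}$, gives an element $w'\ge s_j$.
Apply the same case to $w'$ and $w_2$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $n\ge2$, $\xi=\omega_r$, $\zeta=\sum_{j\in I_0\setminus\{r\}}\omega_j$ and
$M,N\ge1$. If $b$ is $\tau_\xi^M$-lowest and $\tau_\zeta^N$-lowest, then
$\tau_\xi^Mb$ is $\tau_\zeta^N$-lowest.
\end{lemma}

\begin{proof}
Lengths add in $z=\tau_\zeta^N\tau_\xi^M=\tau_\xi^M\tau_\zeta^N$. So it suffices to
show that $b$ is $z$-lowest. Take $w$ from Lemma~\ref{lem:low}(iii), and suppose
that $\ell(w)<\ell(z)$. Then for some $i$ the root $\beta=-z^{-1}\alpha_i$ lies in
$\Inv(z)\setminus\Inv(w)$. Since $\beta=(M\xi+N\zeta,\alpha_i)\delta-\alpha_i$ is
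positive, $i\ne0$. If $i=r$, then $\beta=-\tau_\xi^{-M}\alpha_i\in\Inv(\tau_\xi^M)$.
If $i\ne r$, then $\beta=-\tau_\zeta^{-N}\alpha_i\in\Inv(\tau_\zeta^N)$. Both sets
lie in $\Inv(w)$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:zero}
Let $B$ be admissible, $b\in B$ and $0\ne\xi\in X$. Then $\dep_\xi b=0$ if and only
if $b$ is $\tau_\xi^N$-lowest for all $N\ge1$. In that case $\tau_\xi b=b$. If
moreover $\xi\in W\omega_r$, $K$ is a carrier crystal of type $(r,s)$ and
$R:K\ot B\to B\ot K$ is an isomorphism, then $R(u_\xi\ot b)=b\ot u_\xi$.
\end{proposition}

\begin{proof}
The ``only if'' part follows from \eqref{eq:phidep}. Let $A_\xi$ be the set of
elements that are $\tau_\xi^N$-lowest for all $N$. If $(\xi,\alpha_j)=0$, then
$\tau_\xi\alpha_j=\alpha_j$, and $A_\xi$ is a union of $j$-strings by
Lemma~\ref{lem:low}(ii). If $(\xi,\alpha_i)<0$, take $i_1=i$. The operators
$S_{i_1},\dots,S_{i_d},\sigma$ give injections
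$A_{\xi_0}\to\cdots\to A_{\xi_d}\to A_{\xi_0}$ of finite sets, which must be
bijections. Hence the condition $b\in A_\xi$ is preserved by all moves. It implies
$\vp_i(b)=0$ when $(\xi,\alpha_i)<0$, and $\ve_i(b)=0$ when $(\xi,\alpha_i)>0$.

Let $b\in A_\xi$. We use the norm argument of \cite{AK}. After some moves we may
assume that no further moves increase the norm of $\wt b$. By strict convexity,
$wb$ is then at an end of its $i$-string also when $(w\xi,\alpha_i)=0$. So $b$ is
extremal. Moreover $(w\xi,\alpha_i)(w\wt b,\alpha_i)\ge0$ for all $w$ and $i$, so
$\xi$ and $\wt b$ lie in a common closed chamber. Therefore $\wt b$ maximizes
$(\xi,\cdot)$ on the convex hull of $W\wt b$, and $\dep_\xi b=0$.

We have also shown that every pair of depth zero can be moved to one with $b$
extremal. For such a pair the two identities hold, since $b$ is determined by its
weight and $R$ preserves weight and depth. The first identity is preserved by
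moves, by Lemma~\ref{lem:low}(ii). So is the second. Indeed, at depth zero $S_i$
acts factorwise when $(\xi,\alpha_i)\ne0$, while $\ve_j(u_\xi)=\vp_j(u_\xi)=0$ when
$(\xi,\alpha_j)=0$.
\end{proof}

\section{Combinatorial $R$ matrices}\label{sec:R}

Throughout this section $K$ is a carrier crystal of type $(r,s)$ and
$\xi\in W\omega_r$. We use the data \eqref{eq:word}.

\begin{theorem}\label{th:main}
{\rm(i)} Let $B$ be admissible and let $R:K\ot B\to B\ot K$ be an isomorphism.
Every $b\in K\ot B$ with $\dep_\xi b\le s$ satisfies
\begin{equation}\label{eq:main}
R(b)=P\tau_\xi(b)=P\,\sigma S_{i_d}\cdots S_{i_1}(b).
\end{equation}

{\rm(ii)} Let $m>s$ and $B=K^{\ot N}$, with $N$ sufficiently large in terms of $m$.
Then every weight of depth $m$ in $K\ot B$ is the weight of an element for which
\eqref{eq:main} fails.
\end{theorem}

We first prove the case of a chain of copies of $K$, where $R$ is the identity and
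the claim is that $\tau_\xi$ shifts the chain by one site. This case determines
the structure of $K$ in depth at most $s$, and general $B$ then follows.

\begin{definition}[\cite{HKT}]
For $c\in\Z_{\ge0}$ and an element $b$ of a crystal, put $V_i(c,b)=(b',c')$, where
\[
b'=\et_i^{(\ve_i(b)-c)_+}b,\qquad c'=\vp_i(b)+(c-\ve_i(b))_+ .
\]
We picture this as a vertex of color $i$, with $c$ on the left, $b$ on top, $c'$ on
the right and $b'$ at the bottom.
\end{definition}

The vertex has three elementary properties.
\begin{itemize}
\item[(V1)] The pair $(b',c')$ determines $(c,b)$, because
$b=\ft_i^{(\vp_i(b')-c')_+}b'$ and $c+\vp_i(b)=c'+\ve_i(b')$.
\item[(V2)] For $i=i_k$, the last equation says that
$\dep_{\xi_{k-1}}b+m_kc=\dep_{\xi_k}b'+m_kc'$.
\item[(V3)] We have $V_i(0,b)=(E_ib,\vp_i(b))$. The vertex for $b_1\ot b_2$ is the
row formed by the vertices for $b_1$ and $b_2$.
\end{itemize}
For (V3), note that $E_i(z\ot b)=E_iz\ot b'$ and $\vp_i(z\ot b)=c'$ whenever
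$\vp_i(z)=c$, and use associativity.

For $b$ in an admissible crystal, set
\begin{gather*}
t_k(b)=\vp_{i_k}(E_{i_{k-1}}\cdots E_{i_1}b)\quad(k\ge1),\qquad
t(b)=(t_1(b),\dots,t_d(b)),\\
\cE b=\sigma E_{i_d}\cdots E_{i_1}b .
\end{gather*}
Then $t_{k+d}(b)=t_k(\cE b)$, and $b$ is determined by $t(b)$ and $\cE b$. For a
sequence $c=(c_k)$ write $|c|=\sum_km_kc_k$. By (V2),
\begin{equation}\label{eq:loss}
\dep_\xi b=|t(b)|+\dep_\xi\cE b .
\end{equation}
So $t_k(b)=0$ for large $k$, and Proposition~\ref{pr:zero} gives
\begin{equation}\label{eq:drift}
\dep_\xi\cE^Nb=0\quad(N\gg0),\qquad \dep_\xi b=\sum_{k\ge1}m_kt_k(b).
\end{equation}
We may apply this to $-\xi$ and the crystal with reversed arrows. It shows that
the successive application of $F_{i_0},F_{i_{-1}},\dots$ also leads to depth zero.

Let $\cP_\xi$ be the set of \emph{states} $p=(p_j)_{j\in\Z}$ with $p_j\in K$ and
finite \emph{support} $\{j\mid p_j\ne u_\xi\}$. Put
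$\dep_\xi p=\sum_j\dep_\xi p_j$, $\wt p=\sum_j(\wt p_j-\wt u_\xi)$ and
$(\pi p)_j=p_{j-1}$. For a finite interval $J$, called a \emph{window}, let $p_J$
be the tensor product of the $p_j$ with $j\in J$.

Suppose that $(\xi,\alpha_i)<0$, so that $\vp_i(u_\xi)=0<\ve_i(u_\xi)$. In the row
that computes $E_ip_J$, the horizontal labels are at most $\dep_\xi p$ by
\eqref{eq:phidep}. A positive label decreases at each site $u_\xi$. This gives the
following.
\begin{itemize}
\item[(W)] If $J$ contains the support and $\dep_\xi p$ further sites on its right,
then $\vp_i(p_J)=0$ and $S_ip_J=E_ip_J$. Enlarging $J$ only appends sites
$u_{s_i\xi}$ to the result.
\end{itemize}
Thus $S_ip\in\cP_{s_i\xi}$ is well defined. Its support reaches at most
$\dep_\xi p$ sites further to the right, and no further to the left. For
$(\xi,\alpha_i)>0$ the mirror statement holds, with $\ve_i$ and $F_i$. For
$(\xi,\alpha_i)=0$ the sites $u_\xi$ play no role in $\et_i$ and $\ft_i$. So the
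moves (M1) and (M2) are defined on states by taking long windows.

\begin{lemma}\label{lem:red}
Every pair $(\xi,p)$ with $p\in\cP_\xi$ can be moved to one with $\xi=\omega_r$ and
$\wt p_j\in s\varpi_r+\RR\alpha_r$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $\xi=\omega_r$ and $n\ge2$. Let $\zeta$ be as in
Lemma~\ref{lem:join}. The numbers $(\zeta,\wt p)$ for $p\in\cP_\xi$ are nonpositive
and form a discrete set. Choose $p$ to maximize this number among the states of
$\cP_\xi$ reachable by moves. Then for $w\in\tW$,
\begin{equation}\label{eq:max}
\vp_i(wp)=0\qquad\text{if }(w\xi,\alpha_i)=0>(w\zeta,\alpha_i),
\end{equation}
since otherwise $w^{-1}\ft_iwp$ would give a larger value.

Let $J_0=[-L,L]$ contain the support of $p$. We claim that $p_{J_0}$ is
$\tau_\zeta^N$-lowest for every $N$. Fix $N$ and put
$C=\ell(\tau_\zeta^N)\dep_\xi p$. Consider $q=\tau_\xi^{-M}p$ on a window
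$J=[-L',L]$, where first $M$ and then $L'$ are taken large.

By the mirror of (W), each step from $p$ to $q$ is an operator $F_i$ applied to an
element with $\ve_i=0$ on $J$, and the support stays inside $J$. Hence $q_J$ is
$\tau_\xi^M$-lowest and $\tau_\xi^Mq_J=p_J$. On the tensor product of the last $C$
sites of $J$ these steps also act by $F_i$. By the remark after \eqref{eq:drift},
those $C$ sites of $q$ are all equal to $u_\xi$ once $M$ is large.

Now apply to $q$ the operators $S_i$ along a reduced word of $\tau_\zeta^N$. If $w$
is the part already applied and $i$ is the next letter, then
$(w\zeta,\alpha_i)<0$. Since $\xi$ and $\zeta$ are both dominant,
$(w\xi,\alpha_i)\le0$. If equality holds, then $\vp_i=0$ on $J$ by \eqref{eq:max}
applied to $w\tau_\xi^{-M}$, and the support does not grow. If the inequality is
strict, then $\vp_i=0$ on $J$ by (W). Here we use that each step takes up at most
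$\dep_\xi p$ of the $C$ free sites. So $q_J$ is $\tau_\zeta^N$-lowest.

By Lemma~\ref{lem:join}, $p_J$ is $\tau_\zeta^N$-lowest. We have
$p_J=z\ot p_{J_0}$, where $z$ is a power of $u_\xi$ and so $\dep_\zeta z=0$. Along
the word of $\tau_\zeta^N$, the factor $z$ therefore always has $\vp_i=0$ and does
not affect the other factor. This proves the claim.

The element $p_{J_0}$ does not depend on $N$, so Proposition~\ref{pr:zero} gives
$\dep_\zeta p_j=0$ for all $j$. Each $s\varpi_r-\wt p_j$ is a nonnegative
combination of the $\alpha_i$ with $i\in I_0$. It is orthogonal to $\zeta$, so it is
a multiple of $\alpha_r$.
\end{proof}

\begin{proposition}\label{pr:shift}
If $p\in\cP_\xi$ and $\dep_\xi p\le s$, then $\tau_\xi p=\pi p$. Consequently
\begin{equation}\label{eq:shift}
\cE(b\ot u_\xi)=u_\xi\ot b\qquad\text{for }b\in K^{\ot N}\text{ with }\dep_\xi b\le s .
\end{equation}
\end{proposition}

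\begin{proof}
By (W), long windows are $\tau_\xi$-lowest, so $\tau_\xi=\cE$ on them. By (V3), the
action of $\cE$ on a left part does not depend on the remaining factors. So the
first assertion implies \eqref{eq:shift}. We prove the first assertion for ordinary
$r$; Appendix~\ref{app} deduces the remaining case.

The equation $\tau_\xi p=\pi p$ is preserved by (M1). It is preserved by (M2) by
Lemma~\ref{lem:low}(ii). By Lemma~\ref{lem:red} and Definition~\ref{def:carrier}, we
may thus assume that $\xi=\omega_r$ and $p_j=\ft_r^{\nu_j}u_\xi$. The depth is then
$\sum_j\nu_j$.

By \cite[Proposition 6.3]{Kac}, the real roots proportional to $\alpha_r$ modulo
$\delta$ are $\pm\alpha_r+\Z\kappa\delta$. Exactly one of them,
$\kappa\delta-\alpha_r$, lies in $\Inv(\tau_\xi)$. All other
$\beta\in\Inv(\tau_\xi)$ satisfy $(\zeta,\beta)<0$. Along the word of $\tau_\xi$,
every site keeps depth zero with respect to the transported $\zeta$. So at the steps
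that belong to these other roots, each site has $\vp_i=0$ and $S_i$ acts site by
site.

At the one remaining step, let $w$ be the part already applied and $i$ the letter.
Then $w\alpha_r\equiv-\alpha_i$ modulo $\delta$. By Definition~\ref{def:carrier},
the elements $w\ft_r^\nu u_\xi$ $(0\le\nu\le s)$ form an $i$-string, with
$\vp_i=\nu$ and $\ve_i=s-\nu$. The row of vertices replaces site $j$ by
$S_iw\ft_r^{\nu'_j}u_\xi$, where
\begin{equation}\label{eq:bbs}
\nu_j'=\min(c_{j-1},s-\nu_j),\qquad c_j=c_{j-1}+\nu_j-\nu'_j,
\end{equation}
and $c_j=0$ for $j\ll0$. Comparing weights, we get
$(\tau_\xi p)_j=\ft_r^{\nu'_j}u_\xi$. This is the box-ball rule for boxes of
capacity $s$. If $\sum_j\nu_j\le s$, induction on $j$ gives $c_j=\nu_j$ and
$\nu'_j=\nu_{j-1}$.
\end{proof}

The next proposition says that in depth at most $s$ the carrier behaves as a queue.
A number fed in at step $k$ comes out at step $k+d$.

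\begin{proposition}\label{pr:queue}
{\rm(i)} The map $t$ is a bijection from $\{v\in K\mid\dep_\xi v\le s\}$ onto
$\{a\in\Z_{\ge0}^d\mid|a|\le s\}$. For such $v$ we have $\cE v=u_\xi$ and
$\dep_\xi v=|t(v)|$.

{\rm(ii)} Denote the inverse map by $[\,\cdot\,]$, and its analogue for $\xi_k$ and
the word $i_{k+1},\dots,i_{k+d}$ by $[\,\cdot\,]_k$. Let
$v=[a_1,\dots,a_d]_{k-1}$ and $\dep_{\xi_{k-1}}v+m_kc\le s$. Then
\[
V_{i_k}(c,v)=([a_2,\dots,a_d,c]_k,\,a_1)\qquad\text{and}\qquad\ve_{i_k}(v)\ge c .
\]
\end{proposition}

\begin{proof}
The first factor of \eqref{eq:shift} for $N=1$ gives $\cE v=u_\xi$. Injectivity
follows, and so does the depth formula, by \eqref{eq:loss}.

Let $c=(c_k)_{k\in\Z}$ be a finitely supported sequence of nonnegative integers.
Form the infinite column
\[
V_{i_k}(c_k,v_{k-1})=(v_k,(Dc)_k),\qquad v_k=u_{\xi_k}\quad(k\ll0).
\]
By \eqref{eq:drift}, $v_k=u_{\xi_k}$ also for $k\gg0$. Thus $|Dc|=|c|$ by (V2), and
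$D$ is injective by (V1). By \eqref{eq:word}, $D$ commutes with the shift
$(Zc)_k=c_{k-d}$. We claim that
\begin{equation}\label{eq:delay}
Dc=Zc\qquad\text{if }|c|\le s .
\end{equation}

We may assume that $c_k=0$ for $k\ge1$. If $c_k$ is the first nonzero entry, then
$Dc$ vanishes before $k$ and $(Dc)_k<c_k$. So for large $N$, the sequence $D^Nc$ is
supported in $k\ge1$. Place $N+1$ columns side by side, with $c$ on the left. The
vertical labels between rows $0$ and $1$ form an element $b\ot u_\xi$ with
$b\in K^{\ot N}$. By (V3), for $k\ge1$,
\[
(D^Nc)_k=t_k(b),\qquad(D^{N+1}c)_k=t_k(b\ot u_\xi).
\]
By \eqref{eq:drift} we have $\dep_\xi b=|c|\le s$. Now \eqref{eq:shift} and
\eqref{eq:loss} give $t(b\ot u_\xi)=0$ and
$t_{k+d}(b\ot u_\xi)=t_k(u_\xi\ot b)=t_k(b)$. Hence $D^N(Dc)=ZD^Nc=D^N(Zc)$, and
\eqref{eq:delay} follows from injectivity.

Let $|c|\le s$. By (V2), each $v_k$ has depth at most $s$. It does not depend on
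the $c_j$ with $j>k$, so we may set these to zero to compute its coordinates. Then
\eqref{eq:delay} gives $v_k=[c_{k-d+1},\dots,c_k]_k$. This proves surjectivity and
the formula for $V_{i_k}$. In that formula the right label is
$a_1=\vp_{i_k}(v)$, which forces $\ve_{i_k}(v)\ge c$.
\end{proof}

\begin{lemma}\label{lem:S}
Suppose that $\ve_i(u)\ge\vp_i(x)$, and let $V_i(\vp_i(u),x)=(x',c)$. Then
$S_i(u\ot x)=\ft_i^{\,c}E_iu\ot x'$.
\end{lemma}

\begin{proof}
Let $(\ve_i,\vp_i)$ be $(a,p)$ on $u$ and $(e,f)$ on $x$, and put $h=\min(p,e)$.
The number $h$ distinguishes the components of the tensor product of the two
strings. We have $\ve_i(x')=h$ and $c=f+p-h\le a+p$. So $u'=\ft_i^{\,c}E_iu$ is
nonzero, and $\vp_i(u')=a-f+h\ge h$. Thus $u'\ot x'$ lies in the string of $u\ot x$,
and $\ve_i(u'\ot x')=c=\vp_i(u\ot x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(i)}]
Write $b=[a]\ot x$. Define a column of $d$ vertices by
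\begin{equation}\label{eq:col}
x^{(0)}=x,\qquad V_{i_k}(a_k,x^{(k-1)})=(x^{(k)},c_k)\quad(1\le k\le d).
\end{equation}
We show by induction on $k$ that
\begin{equation}\label{eq:ind}
S_{i_k}\cdots S_{i_1}b=v_k\ot x^{(k)},\qquad
v_k=[a_{k+1},\dots,a_d,c_1,\dots,c_k]_k .
\end{equation}
Assume this for $k-1$ and put $i=i_k$. The total depth is at most $s$, so
\eqref{eq:phidep} gives $\dep_{\xi_{k-1}}v_{k-1}+m_k\vp_i(x^{(k-1)})\le s$.
Proposition~\ref{pr:queue}(ii) then gives $\ve_i(v_{k-1})\ge\vp_i(x^{(k-1)})$.
Since $\vp_i(v_{k-1})=a_k$, Lemma~\ref{lem:S} shows that the next element is
$v'\ot x^{(k)}$, with $v'=\ft_i^{\,c_k}E_iv_{k-1}$.

To identify $v'$, note that
$F_iv_{k-1}=[0,a_{k+1},\dots,a_d,c_1,\dots,c_{k-1}]_{k-1}$ and
\[
\dep_{\xi_{k-1}}F_iv_{k-1}+m_kc_k=\dep_{\xi_k}v'\le s .
\]
The vertex $V_i(c_k,F_iv_{k-1})$ has bottom label $v'$. So $v'=v_k$ by
Proposition~\ref{pr:queue}(ii), and \eqref{eq:ind} is proved.

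Put $\Phi=P\tau_\xi$ and $y=\sigma x^{(d)}$. Since $\sigma[c]_d=[c]$, we have shown
that
\begin{equation}\label{eq:Phi}
\Phi([a]\ot x)=y\ot[c].
\end{equation}
On the other hand, (V3) and Proposition~\ref{pr:queue}(i) give $t(b)=c$ and
$\cE b=u_\xi\ot y$. To compute $t$ and $\cE$ on $y\ot[c]$, we feed $t(y)$ into
$[c]$. As $|t(y)|+|c|\le\dep_\xi\Phi(b)\le s$, Proposition~\ref{pr:queue}(ii)
applies at all $d$ steps. It yields
\[
t(\Phi b)=c=t(b),\qquad
\cE\Phi b=\cE y\ot[t(y)]=\Phi(u_\xi\ot y)=\Phi\cE b ,
\]
where we used \eqref{eq:Phi} for $u_\xi\ot y=[0,\dots,0]\ot y$.

The isomorphism $R$ also preserves $t$ and commutes with $\cE$. An element is
determined by its images under $t$ and $\cE$. Hence $R(\cE b)=\Phi(\cE b)$ implies
$R(b)=\Phi(b)$. By \eqref{eq:loss} and \eqref{eq:drift}, this reduces the assertion
to depth zero, where it follows from Proposition~\ref{pr:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(ii)}]
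Here $R$ is the identity of $K^{\ot(N+1)}$, and \eqref{eq:main} says that
$\tau_\xi b$ is the cyclic shift of $b$ to the right. Only finitely many weights
occur among the states of depth $m$. It suffices to find, for each of them, a state
with $\tau_\xi p\ne\pi p$, and then to take a long window. By (M1) we may choose
$\xi$ in its orbit.

Let $I'=I\setminus\{n\}$ in type $A^{(2)}_{2n}$, and $I'=I_0$ otherwise. The
$\alpha_j$ with $j\in I'$ are the simple roots of a chamber of $V$. They form a
basis of the lattice spanned in $V$ by all roots. Take $\xi$ antidominant for $I'$.
Then $(\xi,\alpha_i)=-\kappa$ for one $i\in I'$, and $(\xi,\alpha_j)=0$ for
$j\in I''=I'\setminus\{i\}$. Take $i_1=i$ and $b=\et_i^{\,m}(u_\xi^{\ot m})$, and
extend $b$ by sites $u_\xi$ to a state $p$.

Suppose that $\tau_\xi p=\pi p$. Then $\cE(b\ot u_\xi)=u_\xi\ot b$, so
$t(b\ot u_\xi)=0$ by \eqref{eq:loss}. For ordinary $r$ this is false, since
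$\ve_i(u_\xi)=s$ and $t_1(b\ot u_\xi)=m-s$. In the remaining case we use the
coordinates of Appendix~\ref{app}, where $i=0$ and $\xi=\epsilon_1+\dots+\epsilon_n$.
The vanishing of $t(b\ot u_\xi)$ implies that $v=\ft_0^{\,m}u_{\xi_1}$ is
$\tau_\xi s_0$-lowest. Hence $(\wt v,s_0\beta)\le0$ for all
$\beta\in\Inv(\tau_\xi)\setminus\{\alpha_0\}$. But $\beta=2\delta-2\epsilon_1$ gives
$2(m-s)>0$. So $\tau_\xi p\ne\pi p$ in every case.

We have $\wt p=m\alpha_i$. The weight of any state of depth $m$ lies in
$m\alpha_i+\sum_{j\in I''}\Z_{\ge0}\alpha_j$, and so do its conjugates under
$\langle s_j\mid j\in I''\rangle$. Therefore $p$ is the lowest element of its
$I''$-component, and every such weight occurs in that component. All its elements
arise from $p$ by (M2), so none of them is shifted by $\tau_\xi$.
\end{proof}

For long chains, the bound on the total depth can be replaced by a local one.

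\begin{corollary}\label{cor:local}
Let $b=u_0\ot x_1\ot\cdots\ot x_N$, where $u_0\in K$ and the $x_j$ lie in admissible
crystals that have combinatorial $R$ matrices with $K$. Define $u_j$ by
$R(u_{j-1}\ot x_j)=y_j\ot u_j$. Then \eqref{eq:main} holds if
\[
\dep_\xi u_{j-1}+\dep_\xi x_j\le s\quad(1\le j\le N),\qquad
\dep_\xi u_0+\dep_\xi u_N\le s .
\]
\end{corollary}

\begin{proof}
Let $u_0=[a]$ and form \eqref{eq:col} for $x=x_1\ot\cdots\ot x_N$. Apply the theorem
and \eqref{eq:Phi} at each site. By (V3) we get $u_N=[c]$ and
$R(b)=\sigma x^{(d)}\ot[c]$. As $|a|+|c|\le s$, the elements $v_k$ of \eqref{eq:ind}
are defined. By Proposition~\ref{pr:queue}(ii), they satisfy
$\ve_{i_k}(v_{k-1})\ge c_k\ge\vp_{i_k}(x^{(k-1)})$ and
$v_k=\ft_{i_k}^{\,c_k}E_{i_k}v_{k-1}$. Lemma~\ref{lem:S} now gives \eqref{eq:ind}.
\end{proof}

\begin{example}\label{ex:row}
In the setting of \cite{HKT}, $K=B^{1,s}$ and $B=\bigotimes_jB^{1,l_j}$, and $\xi$
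corresponds to a letter $a$. Put $L=\sum_jl_j$. Let $\mu_a$ be the number of letters
$a$ in $b$, minus the number of letters $\bar a$ outside type $A^{(1)}_n$. Then
$\dep_\xi b=s+L-\mu_a$. The factorization therefore holds whenever
\[
\mu_a\ge L .
\]
This condition does not involve $s$, and it does not require $a$ to be the most
frequent letter.

In type $A^{(1)}_n$ we have $\sum_a\mu_a=s+L$. So for $s\ge n(L-1)$ these regions
cover the whole of $K\ot B$. For $n=L=3$ the bound is $s\ge6$, and the element
$11223\ot344$ exhibited in \cite{HKT} shows that $s=5$ is not enough.

In type $A^{(2)}_{2n}$ with $B=B^{1,1}$, the regions cover all nonzero weights.
Weight zero cannot be covered for any $s$. To see this, take $b=1\ot\bar1$, where
$1$ is the highest element of the classical component $B(\varpi_1)$ of $B^{1,s}$.
It is fixed by $\tW=W$, but $\ve_1(b)=0\ne\ve_1(Pb)$.
\end{example}

\begin{example}
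Take $A^{(1)}_3$, $K=B^{2,2}$, $B=B^{1,2}$ and $\xi=\omega_2$. Then
$\tau_\xi=\sigma s_0s_3s_1s_0$, where $\sigma$ is the square of promotion. The depth
is the number of letters $3$ and $4$. Separating the rows of a tableau by a slash,
we find
\begin{align*}
11/22\ot34&\overset{S_0}{\longmapsto}12/24\ot34
\overset{S_1}{\longmapsto}11/24\ot34
\overset{S_3}{\longmapsto}11/24\ot33\\
&\overset{S_0}{\longmapsto}12/44\ot33
\overset{\sigma}{\longmapsto}22/34\ot11
\overset{P}{\longmapsto}11\ot22/34 .
\end{align*}
The first and the last element both have the insertion tableau $11/22/34$, as they
must if they correspond under $R$.
\end{example}

\begin{example}
At depth $s+1$, replacing $\tau_\xi$ by another element of $\tW$ does not help. Let
$r$ be ordinary, let $\xi=\omega_r$, and let $L\ge4$ be a multiple of $s+1$. For
$j\in\Z/L\Z$ and $1\le\nu\le s$, define $b(j,\nu)\in K\ot K^{\ot(L-1)}$ as follows.
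It has $\ft_r^\nu u_\xi$ at site $j$, $\ft_r^{s+1-\nu}u_\xi$ at site $j+1$, and
$u_\xi$ elsewhere.

Suppose that $R(b)=Pw(b)$ for $b=b(1,s)$ and some $w\in\tW$, that is, $wb=b(2,s)$.
The weight of $b$ is dominant, so its stabilizer in $W_0$ is generated by simple
reflections and fixes $b$. The $\tau_{\omega_j}$ with $j\ne r$ fix $b$ by
Proposition~\ref{pr:zero}. Hence $wb$ lies in the $\tau_\xi$-orbit of $b$. Now
$\tau_\xi$ commutes with the cyclic shift, because $S_iP=PS_i$ \cite{HKT}. By
\eqref{eq:bbs} it sends $b(j,\nu)$ to $b(j+1,\nu-1)$ if $\nu>1$, and to $b(j+2,s)$
if $\nu=1$. So it preserves $j+\nu$ modulo $s+1$, a contradiction.
\end{example}

\section{Cellular Automata}

Consider a chain of KR crystals $B^{r_j,l_j}$ $(j\in\Z)$ in which $r_j=r$ for
infinitely many positive and infinitely many negative $j$. Fix $\xi\in W\omega_r$.
A state is a sequence $p=(p_j)$ of finite total depth. As in (W), long windows of a
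state are $\tau_\xi$-lowest. Indeed, at step $k$ the sites of depth zero have
$\vp_{i_k}=0$, and those among them with $r_j=r$ have $\ve_{i_k}>0$. So $\tau_\xi p$
is defined, and likewise $\tau_\xi^{-1}p$. The time evolution $T^{(r)}_s$ sends the
carrier $u_\xi\in B^{r,s}$ through $p$ from the far left.

\begin{corollary}
Let $s\ge\dep_\xi p$. Then the carrier returns to $u_\xi$ on the far right, and
\[
(T^{(r)}_s)^N(p)=\tau_\xi^Np=\sigma^NS_{i_{Nd}}\cdots S_{i_1}p\qquad(N\ge1).
\]
\end{corollary}

\begin{proof}
For any window $x$, Theorem~\ref{th:main} and \eqref{eq:Phi} give
$R(u_\xi\ot x)=\cE x\ot[t(x)]$. For a long window, $t(x)=0$ and $\cE x=\tau_\xi x$.
The depth is preserved, so the argument can be repeated.
\end{proof}

Thus the return of the carrier, which is an assumption in \cite[Section 4]{HKT},
need not be assumed. By the proof of Theorem~\ref{th:main}(ii), the bound on $s$
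cannot be lowered on the homogeneous chain of crystals $B^{r,s}$.

On a periodic lattice, a state is an element $x$ of a finite tensor product $B$ of
KR crystals. Following \cite{KT}, one seeks $v\in B^{r,s}$ with
$R(v\ot x)=x'\ot v$. If such a $v$ exists and $x'$ does not depend on it, one sets
$T^{(r)}_s(x)=x'$.

\begin{corollary}
Let $\xi\in W\omega_r$ lie in a closed chamber containing $\wt x$. Put
$a_k=\vp_{i_k}(S_{i_{k-1}}\cdots S_{i_1}x)$ for $1\le k\le d$. If
$s\ge|a|+\dep_\xi x$, then
\[
R([a]\ot x)=\tau_\xi x\ot[a].
\]
\end{corollary}

\begin{proof}
By the choice of $\xi$, the element $z=S_{i_{k-1}}\cdots S_{i_1}x$ has
$\ve_{i_k}(z)\ge\vp_{i_k}(z)=a_k$. Hence $V_{i_k}(a_k,z)=(S_{i_k}z,a_k)$. So $c=a$
and $\sigma x^{(d)}=\tau_\xi x$ in \eqref{eq:col}. Now apply Theorem~\ref{th:main}
and \eqref{eq:Phi}.
\end{proof}

For such $s$ a periodic carrier therefore always exists, and $T^{(r)}_s(x)$ equals
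the translation $\tau_\xi x$ whenever it is defined. This identifies the limit
$T^{(r)}_\infty$ as expected in \cite{KT}. We do not prove that all periodic
carriers give the same $x'$.

\appendix
\section{The node $n$ of $A^{(2)}_{2n}$}\label{app}

We prove Proposition~\ref{pr:shift} for $K=B^{n,s}$ of type $A^{(2)}_{2n}$. Take an
orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of $V$ with
$\alpha_0\equiv-\epsilon_1$, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$, and
$\alpha_n=2\epsilon_n$. Then $\omega_n=\epsilon_1+\dots+\epsilon_n$ and $\kappa=1$.

Hats will refer to type $A^{(2)}_{2n+1}$, with nodes $0,\dots,n+1$, coordinates
$(x_0,\dots,x_n)$, and the automorphism $\hat\sigma$ that exchanges the nodes $0$
and $1$. In \cite[Sections 4.3 and 4.4]{FOS}, $B^{n,s}$ is constructed by a folding
followed by a similarity map. This gives an injection $\iota$ of $B^{n,s}$ into the
$\hat\sigma$-fixed part of $\hat B^{n,2s}$ such that, for $1\le i\le n$,
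\[
\iota\et_0=\hat e_0\hat e_1\iota,\qquad \iota\et_i=\hat e_{i+1}^{\,2}\iota,\qquad
\ve_0=\hat\ve_0\iota=\hat\ve_1\iota,\qquad 2\ve_i=\hat\ve_{i+1}\iota .
\]
The same relations hold for $\ft$ and $\vp$. For $n=1$, where
$A^{(2)}_3=D^{(2)}_3$, the map is
$(x,\bar x)\mapsto(s-x-\bar x,\,2x,\,2\bar x,\,s-x-\bar x)$ in the usual one-row
coordinates.

By the tensor product rule, these relations pass to tensor powers. Hence
$\wt\iota b=(0,2\wt b)$, and
\[
\iota S_0=\hat\sigma\hat S_0\hat S_1\iota,\qquad
\iota S_i=\hat S_{i+1}\iota\quad(1\le i\le n).
\]
Realize both groups by affine maps, with $\tau_\xi$ acting as $x\mapsto x-\xi$. Then
$s_0$ sends $x_1$ to $1-x_1$, and $\hat\sigma$ sends $x_0$ to $1-x_0$. Also
$\hat s_0\hat s_1$ sends $(x_0,x_1)$ to $(1-x_0,1-x_1)$. So
$\hat\sigma\hat s_0\hat s_1$ and $\hat s_{i+1}$ fix $x_0$, and act on
$(x_1,\dots,x_n)$ as $s_0$ and $s_i$ do. Therefore
$\iota\tau_\xi=\hat\tau_{\hat\xi}\,\iota$, where
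$\hat\xi=(0,\xi)\in\hat W\hat\omega_n$.

The node $n$ is ordinary for $A^{(2)}_{2n+1}$, and $\hat\kappa=1$. We have
$\iota u_\xi=u_{\hat\xi}$ and $\dep_{\hat\xi}\iota p=2\dep_\xi p\le2s$. The ordinary
case of Proposition~\ref{pr:shift}, applied to $\hat B^{n,2s}$, gives
$\hat\tau_{\hat\xi}\,\iota p=\pi\iota p$. Since $\iota$ is injective,
$\tau_\xi p=\pi p$. \qed

\end{document}
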